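\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intromedian}{Theorem \ref{median}}
\newtheorem*{introcat}{Theorem \ref{cat0}}
\newtheorem*{introkey}{Proposition \ref{key}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\operatorname{wt}}

\title{The Berger--Wang Identity for CAT(0) Cube Complexes and Median Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Berger and Wang proved that the growth rate of the products of a finite set of matrices is determined by their eigenvalues. Breuillard and Fujiwara asked which metric spaces satisfy the corresponding identity for isometries and translation lengths. It holds for hyperbolic spaces and symmetric spaces of non-compact type, and it fails for Euclidean $4$-space.

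We prove the identity for automorphisms of an arbitrary CAT(0) cube complex with its CAT(0) metric. For the edge path metric on a finite-dimensional complex, and more generally for median spaces of finite rank, we show that the growth rate is attained exactly by a product whose length is bounded in terms of the dimension alone. As a consequence, the largest ratio between the edge path length functions of two cocompact cubulations of a group is attained on an explicit finite set of candidates.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a non-empty finite set of isometries of a metric space $X$, and let $S^k$ be the set of products of $k$ elements of $S$. We do not assume that $S$ is closed under inverses. For $x\in X$, put $L(S,x)=\max_{s\in S}d(x,sx)$. The \emph{joint stable length} of $S$ is
$$\ell(S)=\lim_{k\to\infty}\frac{L(S^k,x)}{k}=\inf_{k\geq1}\frac{L(S^k,x)}{k}.$$
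It does not depend on $x$. For a single isometry we write $\ell(g)=\ell(\{g\})$; in a CAT(0) space this is the usual translation length of $g$. Taking powers shows that $\ell(g)\leq k\,\ell(S)$ for all $g\in S^k$. We say that $S$ satisfies the \emph{Berger--Wang identity} if
$$\ell(S)=\sup_{k\geq 1}\ \max_{g\in S^k}\frac{\ell(g)}{k},$$
and that it has the \emph{finiteness property} if, in addition, the supremum is attained.

\begin{examples}
\label{examples}
If $X$ is a tree, then $S$ has the finiteness property, and products of at most two elements suffice \cite{BF}.

There is a finitely generated group of isometries of Euclidean $\R^4$ in which every element has a fixed point, although its symmetric generating sets have $\ell(S)>0$. The group is due to Bass; see \cite{BF}. Thus the Berger--Wang identity is not a consequence of non-positive curvature.

Let $B$ be an infinite torsion group with a finite symmetric generating set $\Sigma$. The finite subsets of $B$ are the vertices of an infinite-dimensional cube, which we give its edge path metric. Let $B$ act by left translation, let $a$ act by symmetric difference with $\{1\}$, and let $S=\{ab:b\in\Sigma\}$. Geodesic words in $B$ show that $\ell(S)=1$, but $S$ lies in the torsion group $(\Z/2)\wr B$. Again the identity fails.
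\end{examples}

The terminology comes from the theory of the joint spectral radius. Berger and Wang \cite{BW} proved the identity for matrices, with the logarithms of the norm and the spectral radius in place of displacement and translation length, and Bochi \cite{Bo} strengthened it to inequalities involving only products of bounded length. Lagarias and Wang \cite{LW} conjectured the finiteness property for real matrices, and Bousch and Mairesse \cite{BM} disproved it. Over a non-archimedean field, however, Breuillard \cite{Br} showed that it holds, with products of length bounded in terms of the size of the matrices.

Oreg\'on-Reyes \cite{OR} carried these questions over to geometry and proved the Berger--Wang identity for Gromov hyperbolic spaces. Breuillard and Fujiwara \cite{BF} proved it for symmetric spaces of non-compact type, and asked in their introduction for which spaces it always holds. Oreg\'on-Reyes \cite[Section 6.3]{OR} asked for natural classes of spaces, beyond hyperbolic ones, that satisfy a Bochi inequality
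\begin{equation}
\label{bochi}
L(S^r,x)\leq (r-1)L(S,x)+\ell(S)+C
\end{equation}
with $r$ and $C$ independent of $S$ and $x$. He showed that the Euclidean plane does not.

We consider these questions for CAT(0) cube complexes and median spaces, the higher-dimensional counterparts of simplicial trees and $\R$-trees. In finite dimensions it is known that a finitely generated group of elliptic elements has bounded orbits; see Sageev \cite{Sa}, Fioravanti \cite{Fi}, and recently Schillewaert \cite{Sc}. Such results produce an element that is not elliptic, but they do not recover the value of $\ell(S)$. Our first theorem says that spaces of this kind behave like matrices over a non-archimedean field.

\begin{intromedian}
For every $n$ there are integers $r=r(n)$ and $N=N(n)$ such that the following hold for every non-empty finite set $S$ of isometries of a median space $X$ of rank at most $n$.
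\begin{enumerate}
\item There are $1\leq k\leq N$ and $g\in S^k$ with $\ell(g)=k\,\ell(S)$.
\item $L(S^r,x)\leq (r-1)L(S,x)+\ell(S)$ for all $x\in X$.
\end{enumerate}
\end{intromedian}

This applies to the edge path metric on any CAT(0) cube complex of dimension at most $n$. No properness or cocompactness is assumed, the constants do not depend on the size of $S$, and \eqref{bochi} holds with $C=0$. The last of Examples~\ref{examples} shows that finite rank is necessary.

White's theorem (see \cite{FM}) says that the largest ratio between the length functions of two points of Outer Space is attained on a finite set of candidate loops, which depends only on the first point. It is the basic tool for computing the Lipschitz metric, and Meinert \cite{Me} extended it to other deformation spaces of trees. Corollary~\ref{candidates} gives a finite set of candidates for any group acting geometrically on a CAT(0) cube complex. In particular it applies to the edge path length functions on the untwisted Outer Space \cite{CSV} of every right-angled Artin group.

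The Berger--Wang identity is sensitive to the choice of metric, so Theorem~\ref{median} does not decide it for the CAT(0) metric. That is the case $p=2$ of our second theorem.

\begin{introcat}
Let $X$ be a CAT(0) cube complex, of finite or infinite dimension, with its piecewise $\ell^p$ metric, where $1<p<\infty$. Every non-empty finite set of cubical automorphisms of $X$ satisfies the Berger--Wang identity.
\end{introcat}

Since $\R^4$ is a CAT(0) cube complex, automorphisms cannot be replaced here by arbitrary isometries.

The proofs for matrices use linear algebra, and the proof in \cite{OR} uses the four-point inequality. Neither is available to us. Their place in the proof of Theorem~\ref{median} is taken by the following inequality.

\begin{introkey}
For every $n$ there is an integer $r(n)$ such that, among any $r(n)+1$ pairs of points $(x_i,y_i)$ in a median space of rank at most $n$, there are two, with $i\neq j$, for which
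$$d(x_i,y_i)+d(x_j,y_j)\leq d(x_i,y_j)+d(x_j,y_i).$$
\end{introkey}

This is a strong form of Dress's condition for finite combinatorial dimension \cite{Dr}, a coarse version of which is studied in \cite{JL}. It allows us to cut and reassemble extremal products without losing displacement. We use it to bound the height of a certain lattice of sets of words, which then substitutes for the lattice of subspaces of a finite-dimensional vector space.

The proof of Theorem~\ref{cat0} is different. We express the $\ell^p$ distance, up to a small error, using a bounded number of chains of halfspaces, and we then close up all of the chains at once. For a single chain, the closing step is essentially Sageev's way of finding a hyperbolic element \cite{Sa}. Recurrence also underlies Elsner's proof \cite{El} of the matrix identity.

\section{Preliminaries}

We begin with median spaces. A point $m$ of a metric space lies \emph{between} $x$ and $y$ if $d(x,m)+d(m,y)=d(x,y)$. The space is \emph{median} if for any three points there is a unique point that lies between each two of them. A subset is \emph{convex} if it contains every point between two of its points. A \emph{halfspace} is a non-empty convex set whose complement is non-empty and convex, and a \emph{wall} is a pair of complementary halfspaces. We identify a halfspace $h$ with its indicator function, so that $h(x)=1$ if $x\in h$ and $h(x)=0$ otherwise.

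Two halfspaces $h,h'$ \emph{cross} if the function $(h,h')$ takes all four values in $\{0,1\}^2$. The \emph{rank} of a median space is the supremum of the sizes of families of pairwise crossing halfspaces. We need only one fact about these spaces.

\begin{theorem}[Theorem 5.1 in \cite{CDH}]
\label{measure}
There is a measure on the set of walls of a median space such that, for all $x$ and $y$, the walls that separate $x$ from $y$ form a measurable set of measure $d(x,y)$.
\end{theorem}

Now let $X$ be a CAT(0) cube complex. Its vertex set, with the edge path metric $d_1$, is a median space whose walls correspond to the hyperplanes of $X$ and whose rank is the dimension of $X$ \cite{Ch,Sa}. This remains true if the edges are given positive lengths, with opposite sides of each square having the same length.

For $1<p<\infty$, give each unit cube the $\ell^p$ norm, and let $d_p$ be the resulting path metric on $X$. Thus $d_2$ is the CAT(0) metric; the other metrics are studied in \cite{HHP}. Each halfspace $h$ extends to a function $X\to[0,1]$ that is affine on every cube. On a cube that meets the hyperplane of $h$, this function is one of the coordinates, suitably oriented. On any other cube it is constant.

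For vertices $x,y$, let $\cH(x,y)$ be the set of halfspaces that contain $y$ but not $x$. It has $d_1(x,y)$ elements. A \emph{chain} of halfspaces is a set of halfspaces, possibly empty, that is totally ordered by inclusion. The following description of intervals is standard.

\begin{theorem}[see Section 3 of \cite{AOS}]
\label{interval}
The functions $h\in\cH(x,y)$ identify the subcomplex spanned by the vertices between $x$ and $y$ with the cube complex
$$\{t\in[0,1]^{\cH(x,y)}:\text{ if }h\subsetneq h'\text{ and }t_h>0,\text{ then }t_{h'}=1\}.$$
\end{theorem}

Finally, we use Ramsey's theorem for colourings of triples, together with the following consequence of Birkhoff's ergodic theorem and Poincar\'e's recurrence theorem. An infinite word is \emph{recurrent} if each of its prefixes occurs in it infinitely often.

\begin{lemma}
\label{recurrent}
Let $f$ be a real function on a finite alphabet, and let $\beta\in\R$. Suppose that for every $k\geq1$ we have a word $W_k$ of length $k$ on whose letters $f$ has average at least $\beta$. Then there is a recurrent word $\omega_1\omega_2\dots$, each prefix of which is a subword of some $W_k$, such that $\frac1k\sum_{t=1}^kf(\omega_t)$ converges to a limit that is at least $\beta$.
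\end{lemma}

\begin{proof}
Let $\mu_k$ be the average of the point masses at the first $k$ shifts of the periodic word $W_kW_k\dots$, and let $\mu$ be a weak-$*$ limit of a subsequence. Then $\mu$ is shift-invariant and $\int f(\omega_1)\,d\mu\geq\beta$. If a word of length $j$ is a subword of no $W_k$, its cylinder has $\mu_k$-measure at most $j/k$, and hence $\mu$-measure zero. So almost every word satisfies the condition on prefixes, and almost every word is recurrent. The averages converge almost everywhere to a function with integral at least $\beta$, and this function is at least $\beta$ on a set of positive measure.
\end{proof}

\section{Results}

We first give a name to the inequality on which Theorem~\ref{median} rests.

\begin{definition}
Let $r\geq1$. A metric space has \emph{exchange rank at most $r$} if for any $r+1$ pairs of points $(x_i,y_i)$ there are indices $i\neq j$ with
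\begin{equation}
\label{exchange}
d(x_i,y_i)+d(x_j,y_j)\leq d(x_i,y_j)+d(x_j,y_i).
\end{equation}
\end{definition}

\begin{proposition}
\label{key}
For every $n$ there is an integer $r(n)$ such that every median space of rank at most $n$ has exchange rank at most $r(n)$.
\end{proposition}

\begin{proof}
We may assume $n\geq1$. By Ramsey's theorem we can choose $r(n)$ so that any colouring of the triples from a set of size $r(n)+1$ with $16$ colours is constant on the triples from some subset of size $2n+2$. Suppose that we have $r(n)+1$ pairs for which \eqref{exchange} fails whenever $i\neq j$.

By Theorem~\ref{measure}, the left side of \eqref{exchange} minus the right side is the integral, over all walls, of
$$-2\,\bigl(h(x_i)-h(x_j)\bigr)\bigl(h(y_i)-h(y_j)\bigr),$$
where $h$ is either side of the wall. The integrand must be positive somewhere. So for all $i<j$ there is a halfspace $h_{ij}$ with
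$$h_{ij}(x_i)=h_{ij}(y_j)=1,\qquad h_{ij}(x_j)=h_{ij}(y_i)=0.$$
Colour the triple $i<j<k$ by
$$\bigl(h_{jk}(x_i),\ h_{jk}(y_i),\ h_{ik}(x_j),\ h_{ik}(y_j)\bigr)\in\{0,1\}^4.$$
After passing to a subset and renumbering in order, all triples from $\{1,\dots,2n+2\}$ have the same colour $(a,b,a',b')$. In each of four cases we find $n+1$ pairwise crossing halfspaces, which contradicts the bound on the rank. Note that $h$ crosses $h'$ if $h$ separates two points of $h'$ and also separates two points of its complement.

\emph{Case 1: $a\neq b$.} Let $i<j<k<l$. Then $h_{kl}$ equals $a$ at $x_i,x_j$ and equals $b$ at $y_i,y_j$. Since $h_{ij}$ separates both of these pairs, it crosses $h_{kl}$. So the halfspaces $h_{2i-1,2i}$, $1\leq i\leq n+1$, cross pairwise.

\emph{Case 2: $a'\neq b'$.} Let $i<j<k<l$. Then $h_{il}$ equals $a'$ at $x_j,x_k$ and equals $b'$ at $y_j,y_k$. Since $h_{jk}$ separates both of these pairs, it crosses $h_{il}$. So the halfspaces $h_{i,2n+3-i}$, $1\leq i\leq n+1$, cross pairwise.

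\emph{Case 3: $a=b\neq a'=b'$.} Let $i<j<k<l$. Then $h_{jl}$ equals $a$ at $x_i,y_i$ and equals $a'$ at $x_k,y_k$. Since $h_{ik}$ separates both of these pairs, it crosses $h_{jl}$. So the halfspaces $h_{i,n+1+i}$, $1\leq i\leq n+1$, cross pairwise.

\emph{Case 4: $a=b=a'=b'$.} Let $i<j<k$. The values of $(h_{ik},h_{jk})$ at $x_k,y_k,x_i,y_i,x_j,y_j$ are
$$(0,0),\quad(1,1),\quad(1,a),\quad(0,a),\quad(a,1),\quad(a,0).$$
For either value of $a$, all four elements of $\{0,1\}^2$ occur. So the halfspaces $h_{i,n+2}$, $1\leq i\leq n+1$, cross pairwise.
\end{proof}

From now until the end of the proof of Proposition~\ref{cycle}, $X$ is any metric space of exchange rank at most $r$, with a basepoint $o$. For the application to candidates, we allow products to be weighted and to be constrained by a graph.

Let $\Delta$ be a finite directed graph with $\nu$ vertices that contains a closed directed path of positive length. Loops and multiple edges are allowed. Suppose that each edge $e$ carries an isometry $g_e$ of $X$ and a weight $\wt(e)>0$. All paths in $\Delta$ are directed, and a vertex counts as a path of length zero. For a path $z=e_1\dots e_k$, write $|z|=k$, $g_z=g_{e_1}\cdots g_{e_k}$, and $\wt(z)=\sum\wt(e_i)$. Define
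$$R=\nu r,\qquad \lambda=\limsup_{|z|\to\infty}\frac{d(o,g_zo)}{\wt(z)},\qquad V_\mu(z)=d(o,g_zo)-\mu\wt(z).$$
The number $\lambda$ is finite, and we abbreviate $V_\lambda$ to $V$. By the triangle inequality, $V(uv)\leq V(u)+V(v)$.

\begin{lemma}
\label{paths}
Let $\mu\in\R$, and suppose we have $R+1$ paths, each written as a concatenation $u_iv_i$. Then there are $i<j$ such that $u_iv_j$ and $u_jv_i$ are paths and
$$V_\mu(u_iv_i)+V_\mu(u_jv_j)\leq V_\mu(u_iv_j)+V_\mu(u_jv_i).$$
\end{lemma}

\begin{proof}
Some $r+1$ of the $u_i$ end at the same vertex. For these indices, apply \eqref{exchange} to $x_i=g_{u_i}^{-1}o$ and $y_i=g_{v_i}o$. We have $d(x_i,y_j)=d(o,g_{u_iv_j}o)$, and the total weight is the same on both sides.
\end{proof}

\begin{lemma}
\label{bounded}
Let $K=\max_{|z|<R}V(z)$. Then $V(z)\leq K$ for every path $z$. Furthermore, the number $\alpha=\limsup_{|z|\to\infty}V(z)$ satisfies $0\leq\alpha\leq K$.
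\end{lemma}

\begin{proof}
Let $\mu>\lambda$. Then $V_\mu(z)\to-\infty$ as $|z|\to\infty$, so among the paths that maximize $V_\mu$ there is a longest one, $z$. Suppose $|z|\geq R$. For $0\leq i\leq R$ write $z=u_iv_i$ with $|u_i|=i$. Lemma~\ref{paths} gives $i<j$ for which $u_iv_j$ and $u_jv_i$ both maximize $V_\mu$. But $u_jv_i$ is longer than $z$, a contradiction. Hence $V_\mu$ attains its maximum on a path of length less than $R$. Letting $\mu$ decrease to $\lambda$ proves the first assertion.

If $\alpha<0$, there are $k\geq1$ and $\epsilon>0$ such that $V\leq-\epsilon$ on all paths of length $k$. Then $V(z)\leq K-\epsilon\lfloor|z|/k\rfloor$ for every $z$. Since $\wt(z)$ is at most a constant times $|z|$, we get $\limsup V(z)/\wt(z)<0$, contrary to the definition of $\lambda$.
\end{proof}

We next record which paths can be continued so as to achieve the value $\alpha$. The construction is analogous to that of a Barabanov norm (see \cite{Br}).

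A \emph{tail} at a vertex of $\Delta$ is a sequence $\tau=(z_m)$ of paths starting at that vertex, with $|z_m|\to\infty$, such that the limit
$$V(u\tau)=\lim_{m\to\infty}V(uz_m)\in[-\infty,\alpha]$$
exists for every path $u$ ending there. There are only countably many paths, so every sequence of paths whose lengths tend to infinity has a subsequence that is a tail. Let $T(\tau)$ be the set of paths $u$ that end at the initial vertex of $\tau$ and satisfy $V(u\tau)=\alpha$. Let $\cL$ be the family of all unions of sets $T(\tau)$, including the empty union.

For an edge $e$ and a set $A$ of paths, define $e\cdot A=\{u:ue\in A\}$. This operation preserves unions. If $e$ ends at the initial vertex of $\tau=(z_m)$, then $(ez_m)$ is a tail and $e\cdot T(\tau)=T((ez_m))$. Otherwise $e\cdot T(\tau)=\emptyset$. So each edge acts on $\cL$. By composition so does each non-empty word $w$ in the edges, and
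$$w\cdot A=\{u:uw\in A\}.$$
In particular, $w\cdot A$ is empty unless $w$ is a path.

\begin{lemma}
\label{height}
The family $\cL$ has the following properties.
\begin{enumerate}
\item If $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_k$ are members of $\cL$, then $k\leq R$.
\item For every $k\geq1$ there are a word $w$ of length $k$ and $A\in\cL$ with $w\cdot A\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose there is such a sequence with $k=R+1$. For $1\leq i\leq R+1$ choose $u_i\in A_i\setminus A_{i-1}$ and a tail $\tau_i=(z_{i,m})_m$ with $u_i\in T(\tau_i)\subset A_i$. For each $m$, apply Lemma~\ref{paths} to the paths $u_iz_{i,m}$. The same pair $i<j$ results for infinitely many $m$, so in the limit
$$2\alpha\leq V(u_i\tau_j)+V(u_j\tau_i).$$
Both terms on the right are at most $\alpha$, so both equal $\alpha$. Thus $u_j\in T(\tau_i)\subset A_{j-1}$, a contradiction.

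For (2), take paths whose lengths tend to infinity and whose values under $V$ tend to $\alpha$. After passing to a subsequence they have the form $wz_m$, where $|w|=k$ and $\tau=(z_m)$ is a tail. Then $w\in T(\tau)$, so $w\cdot T(\tau)$ contains the initial vertex of $w$.
\end{proof}

The next lemma is a lattice version of Levitzki's theorem that a semigroup of nilpotent matrices is nilpotent. Its proof uses the familiar device of lowering the rank of a word $u$ by passing to a word $ucu$.

\begin{lemma}
\label{periodic}
There are a word $w$ with $1\leq|w|\leq R\,2^{R-1}$ and a set $I\in\cL$ such that $w^k\cdot I\neq\emptyset$ for all $k\geq1$.
\end{lemma}

\begin{proof}
For $C\in\cL$ write $EC=\bigcup_e e\cdot C$, and call $C$ \emph{invariant} if $EC\subset C$. Let $U$ be the largest member of $\cL$. By Lemma~\ref{height}, the decreasing sequence $E^kU$ stabilizes at a non-empty set $B$, and $EB=B$. Among the invariant members of $\cL$ properly contained in $B$, which include $\emptyset$, choose a maximal one, $A$.

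Call a word $u$ \emph{live} if $u\cdot B\not\subset A$. Since $EB=B$, some word of length one is live. We claim that if $u$ is live, then $ucu$ is live for some word $c$, possibly empty, with $|c|\leq R-1$.

To see this, put $C_0=A\cup u\cdot B$ and $C_{k+1}=C_k\cup EC_k$. Then $A\subsetneq C_0\subset C_1\subset\dots\subset B$, so $C_k=C_{k+1}$ for some $k\leq R-1$. This $C_k$ is invariant, and so it equals $B$ by the maximality of $A$. Therefore
$$B=A\cup\bigcup_{|c|\leq R-1}cu\cdot B,\qquad\text{and hence}\qquad u\cdot B\subset A\cup\bigcup_{|c|\leq R-1}ucu\cdot B.$$
The claim follows.

Starting from a live word $u_1$ of length one, we obtain live words $u_{i+1}=u_ic_iu_i$ with $|c_i|\leq R-1$. By induction, $|u_i|+R-1\leq R\,2^{i-1}$. The sets $I_i=A\cup u_i\cdot B$ properly contain $A$, and they decrease because $B$ is invariant. By Lemma~\ref{height}(1), $I_{i+1}=I_i$ for some $i\leq R$. Let $w=u_ic_i$ and $I=I_i$, so that $1\leq|w|\leq R\,2^{R-1}$. Since $w\cdot A\subset A$, we have $A\cup w\cdot I=I_{i+1}=I$. By induction $A\cup w^k\cdot I=I$ for all $k$, and so $w^k\cdot I\neq\emptyset$.
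\end{proof}

\begin{proposition}
\label{cycle}
There is a closed path $w$ in $\Delta$ with $1\leq|w|\leq R\,2^{R-1}$ and $\ell(g_w)=\lambda\wt(w)$.
\end{proposition}

\begin{proof}
Take $w$ and $I$ from Lemma~\ref{periodic}. For every $k$ there is a path $u$ with $uw^k\in I$. In particular $w^2$ is a path, so $w$ is closed. By the definition of $\cL$, there is also a tail $\tau$ with $V(uw^k\tau)=\alpha$. Subadditivity and Lemma~\ref{bounded} give $0\leq\alpha\leq V(w^k)+2K$. Thus
$$-2K\leq d(o,g_w^ko)-k\lambda\wt(w)\leq K$$
for all $k$. Now divide by $k$ and let $k\to\infty$.
\end{proof}

We now return to median spaces.

\begin{theorem}
\label{median}
For every $n$ there are integers $r=r(n)$ and $N=N(n)$ such that the following hold for every non-empty finite set $S$ of isometries of a median space $X$ of rank at most $n$.
\begin{enumerate}
\item There are $1\leq k\leq N$ and $g\in S^k$ with $\ell(g)=k\,\ell(S)$.
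\item $L(S^r,x)\leq (r-1)L(S,x)+\ell(S)$ for all $x\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r$ from Proposition~\ref{key}, and let $N=r\,2^{r-1}$. Let $\Delta$ have one vertex and one loop of weight $1$ for each element of $S$, and let $o=x$. Then $R=r$ and $\lambda=\ell(S)$, so (1) is Proposition~\ref{cycle}. Every path satisfies $V(z)\leq|z|\,(L(S,x)-\ell(S))$, and $L(S,x)\geq\ell(S)$. So Lemma~\ref{bounded} gives
$$L(S^r,x)-r\,\ell(S)\leq K\leq(r-1)\bigl(L(S,x)-\ell(S)\bigr),$$
which is (2).
\end{proof}

For the next result, let a group $G$ act on a connected, locally finite simplicial graph $Y$, with finite vertex stabilizers and finitely many orbits of vertices, represented by $y_1,\dots,y_\nu$. For instance, $Y$ could be a Cayley graph, or the $1$-skeleton of a CAT(0) cube complex on which $G$ acts geometrically. Fix $n$ and put $R=\nu\,r(n)$. Call $g\in G$ a \emph{candidate} if, for some $i$, there is a path from $y_i$ to $gy_i$ with at most $R\,2^{R-1}$ edges. There are finitely many candidates. We use subscripts to distinguish the length functions of different actions.

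\begin{corollary}
\label{candidates}
Give the edges of $Y$ any $G$-invariant positive lengths. Let $G$ act by isometries on any median space $X$ of rank at most $n$, with $\ell_X$ not identically zero. Then
$$\sup\left\{\frac{\ell_X(g)}{\ell_Y(g)}:g\in G,\ \ell_Y(g)>0\right\}$$
is attained at a candidate.
\end{corollary}

\begin{proof}
Let $\Delta$ have vertices $1,\dots,\nu$. Whenever $y_i$ is adjacent to $gy_j$, put an edge from $i$ to $j$ that carries the action of $g$ on $X$ and whose weight is the length of the edge $[y_i,gy_j]$. This graph is finite. A closed path $z$ at $i$ determines an edge path in $Y$ from $y_i$ to $g_zy_i$, with $|z|$ edges and length $\wt(z)$. Conversely, given a non-trivial edge path from $y_i$ to $gy_i$, write its vertices as $b_0y_{i_0},\dots,b_ky_{i_k}$ with $b_0=1$ and $b_k=g$. The elements $b_{m-1}^{-1}b_m$ then label a closed path $z$ with $g_z=g$, whose weight is the length of the edge path.

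Let $g$ have infinite order. Applying Lemma~\ref{bounded} to a shortest edge path from $y_1$ to $g^ky_1$ gives $d_X(o,g^ko)\leq\lambda\,d_Y(y_1,g^ky_1)+K$. Hence $\ell_X(g)\leq\lambda\,\ell_Y(g)$. This also holds when $g$ has finite order, and it follows that $\lambda>0$. For the closed path $w$ of Proposition~\ref{cycle}, the element $g_w$ is a candidate, and
$$0<\lambda\wt(w)=\ell_X(g_w)\leq\lambda\,\ell_Y(g_w)\leq\lambda\wt(w).$$
So the supremum is $\lambda$, and it is attained at $g_w$.
\end{proof}

It remains to treat the CAT(0) metric. For the rest of this section, $X$ is any CAT(0) cube complex, $1<p<\infty$, and $\frac1p+\frac1q=1$. Given finite chains of halfspaces $C_1,\dots,C_M$, let $m(h)$ be the number of indices $i$ with $h\in C_i$, and define their \emph{value} to be
$$\sum_h\left(\frac{m(h)}{M}\right)^{1/q}.$$
The following lemma shows that values of chains approximate distances, with an error that does not involve the dimension.

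\begin{lemma}
\label{chains}
Let $x,y$ be vertices of $X$, and let $M\geq1$.
\begin{enumerate}
\item Any $M$ chains in $\cH(x,y)$ have value at most $d_p(x,y)$.
\item There are $M$ chains in $\cH(x,y)$ with value at least $d_p(x,y)-M^{-1/(2q)}d_1(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the function $F=\sum_h(m(h)/M)^{1/q}\,h$ on $X$. The members of $\cH(x,y)$ that are not constant on a given cube are distinct coordinates on it. They cross pairwise, so each $C_i$ contains at most one of them. The gradient of $F$ on the cube therefore has $\ell^q$ norm at most $1$. By H\"older's inequality, $F$ is $1$-Lipschitz for $d_p$. The value of the chains is $F(y)-F(x)$.

For (2), assume $x\neq y$. If $\pi$ is a probability measure on the finite set of chains in $\cH(x,y)$, let $\pi(h)$ be the probability that a chain contains $h$. Choose $\pi$ to maximize $\sum_h\pi(h)^{1/q}$, and let $\Phi$ be the maximum. We first show that $d_p(x,y)\leq\Phi$.

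Every $\pi(h)$ is positive. Otherwise, mixing $\pi$ with a mass $\epsilon$ at the chain $\{h\}$ would gain $\epsilon^{1/q}$ and lose only $O(\epsilon)$. Put $\delta_h=\pi(h)^{-1/p}$. Mixing $\pi$ with a mass $\epsilon$ at an arbitrary chain $C$ and differentiating at $\epsilon=0$, we get
\begin{equation}
\label{duration}
\sum_{h\in C}\delta_h\leq\sum_h\delta_h\,\pi(h)=\Phi.
\end{equation}
Let $\sigma_h$ be the maximum of $\sum_{h'\in C}\delta_{h'}$ over the chains $C\subset\cH(x,y)$ whose members all properly contain $h$. Then $\sigma_h+\delta_h\leq\Phi$ by \eqref{duration}, and $\sigma_{h'}+\delta_{h'}\leq\sigma_h$ whenever $h\subsetneq h'$. Define $\gamma:[0,\Phi]\to[0,1]^{\cH(x,y)}$ by letting the coordinate $t_h$ increase linearly from $0$ to $1$ during $[\sigma_h,\sigma_h+\delta_h]$. By Theorem~\ref{interval}, $\gamma$ is a path in $X$ from $x$ to $y$. It satisfies
$$\int_0^\Phi\|\gamma'\|_p^p=\sum_h\delta_h^{1-p}=\sum_h\pi(h)^{1/q}=\Phi.$$
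By H\"older's inequality its length is at most $\Phi^{1/q}\Phi^{1/p}=\Phi$, as required.

Now choose $C_1,\dots,C_M$ independently with law $\pi$. The variable $m(h)/M$ has mean $\pi(h)$ and variance at most $1/M$. Since $|a^{1/q}-b^{1/q}|\leq|a-b|^{1/q}$ for $a,b\geq0$, Jensen's inequality shows that $(m(h)/M)^{1/q}$ has mean at least $\pi(h)^{1/q}-M^{-1/(2q)}$. Summing over $h$, some choice of chains has value at least $\Phi-M^{-1/(2q)}d_1(x,y)$.
\end{proof}

\begin{theorem}
\label{cat0}
Let $X$ be a CAT(0) cube complex, of finite or infinite dimension, with its piecewise $\ell^p$ metric, where $1<p<\infty$. Every non-empty finite set $S$ of cubical automorphisms of $X$ satisfies the Berger--Wang identity.
\end{theorem}

\begin{proof}
All stable lengths in this proof refer to $d_p$. Fix a vertex $o$ and an integer $M\geq1$, and put
$$D=\max_{s\in S}d_1(o,so),\qquad\beta=\ell(S)-D\,M^{-1/(2q)}.$$
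Since $M$ is arbitrary, it suffices to show that $\sup_k\max_{g\in S^k}\ell(g)/k\geq\beta$.

We encode products, together with chains, as words in a finite alphabet. A letter is a pair $(s,c)$, where $s\in S$ and $c$ assigns a subset of $\{1,\dots,M\}$ to each $h\in\cH(o,so)$. Define
$$f(s,c)=\sum_{h\in\cH(o,so)}\left(\frac{|c(h)|}{M}\right)^{1/q}.$$
Given a finite or infinite word $(s_1,c_1)(s_2,c_2)\dots$, put $g_t=s_1\cdots s_t$ and $x_t=g_to$, with $g_0=1$. If $i\in c_t(h)$, we say that the halfspace $g_{t-1}h\in\cH(x_{t-1},x_t)$ is \emph{marked at time $t$ with colour $i$}. The word is \emph{admissible} if
\begin{itemize}
\item[(a)] a halfspace marked at time $t$ contains none of $x_0,\dots,x_{t-1}$, and
\item[(b)] the halfspaces of each colour form a chain.
\end{itemize}
Subwords of admissible words are admissible, and an infinite word is admissible if its prefixes are. In an admissible word no halfspace is marked at two different times. Moreover,
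\begin{equation}
\label{order}
\text{if $h,h'$ share a colour and are marked at times $t<t'$, then $h'\subsetneq h$,}
\end{equation}
because they are nested and $x_t\in h\setminus h'$.

For each $k$, choose $s_1,\dots,s_k\in S$ with $d_p(o,x_k)\geq k\,\ell(S)$. Lemma~\ref{chains}(2) gives chains $C_1,\dots,C_M$ in $\cH(o,x_k)$ with value at least $k\beta$. Mark each $h\in C_i$ with colour $i$ at the first time $t$ for which $x_t\in h$. This produces an admissible word of length $k$ on whose letters $f$ has average at least $\beta$. By Lemma~\ref{recurrent} there is a recurrent admissible word $\omega=\omega_1\omega_2\dots$ on which the averages of $f$ converge to a limit that is at least $\beta$. From now on, the notation $g_t$, $x_t$ refers to $\omega$.

For each colour $i$ that is used in $\omega$, choose a halfspace $h_i$ of that colour, marked at a time $t_i$. Fix an integer $P$ larger than all $t_i$. By recurrence, there are arbitrarily large $k>P$ with $\omega_{k+t}=\omega_t$ for $1\leq t\leq P$. Take such a $k$, and let $g=g_k\in S^k$. We will show that
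\begin{equation}
\label{closing}
\ell(g)\geq\sum_{P<t\leq k}f(\omega_t).
\end{equation}
Dividing by $k$ and letting $k\to\infty$ will then finish the proof.

By the choice of $k$, the halfspace $gh_i$ is marked at time $k+t_i$ with colour $i$. Let $H$ be the set of halfspaces marked at times $P<t\leq k$, and let $H_i\subset H$ consist of those that have colour $i$. By \eqref{order}, $gh_i\subsetneq h_i$, and
\begin{equation}
\label{sandwich}
gh_i\subsetneq h\subsetneq h_i\qquad\text{for all }h\in H_i.
\end{equation}
It follows that for every $J\geq1$, the set $C_i'=\bigcup_{0\leq j<J}g^jH_i$ is a chain. (For unused colours it is empty.)

Next, the sets $g^jH$ are pairwise disjoint. Indeed, if $j\geq1$ and $h\in H_i$, then $g^jh\subset gh_i$, and by (a) the halfspace $gh_i$ contains none of $x_0,\dots,x_k$. Every member of $H$ contains one of these vertices, so $g^jh\notin H$. Consequently the value of $C_1',\dots,C_M'$ is exactly $J\sum_{P<t\leq k}f(\omega_t)$.

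Finally, by \eqref{sandwich}, each member of $C_i'$ is contained in $h_i$ and contains $g^Jh_i$. So it does not contain $o$, and it does contain $g^Jx_{t_i}$. If it does not belong to $\cH(o,g^Jo)$, it therefore belongs to $\cH(g^Jx_{t-1},g^Jx_t)$ for some $1\leq t\leq P$. There are at most $DP$ such halfspaces, and deleting them from all of the chains lowers the value by at most $DP$. Lemma~\ref{chains}(1) now gives
$$d_p(o,g^Jo)\geq J\sum_{P<t\leq k}f(\omega_t)-DP.$$
Dividing by $J$ and letting $J\to\infty$ proves \eqref{closing}.
\end{proof}

\section{Future Directions}

Our value of $r(n)$ comes from Ramsey's theorem for triples, and $N(n)$ is exponential in $r(n)$. We do not expect either bound to be sharp. What is the largest exchange rank of a median space of rank $n$? A good bound would make Corollary~\ref{candidates} more useful for computation. For right-angled Artin groups one would also like a geometric description of a small set of candidates, comparable to the circles, figure eights and barbells of the free group case.

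The proof of Theorem~\ref{cat0} gives no bound on the length of the products involved, and it does not show that the supremum is attained. We leave open whether finite sets of automorphisms of a finite-dimensional CAT(0) cube complex have the finiteness property for the CAT(0) metric.

Lastly, Proposition~\ref{cycle} uses nothing about the space except that it has finite exchange rank. It would be interesting to know which other spaces have this property. Buildings of finite rank with their gallery metrics are a natural case to examine next.

\end{document}
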